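# The cross theorem with singularities of positive capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Jarnicki–Pflug extension theorem for separately holomorphic functions on a cross $X$ with a singular set $M$ assumes that the fibres of $M$ are pluripolar. So do its later generalizations. We remove this assumption. Let $M$ be an arbitrary closed set and let $\Omega\Subset\hat X$. All separately holomorphic functions on $X\setminus M$ have single-valued continuations to $\Omega\setminus\hat M$, where the Bedford–Taylor capacity of $\hat M$ is at most a constant times the mean capacity of the fibres of $M$. The constant is independent of $M$, and the linear bound is optimal.

## 1. Introduction

### Setting

Let $N\ge2$, let $D_j\subset\mathbb C^{n_j}$ be pseudoconvex domains, and let $A_j\subset D_j$ be nonempty locally pluriregular sets. Put $n=\sum n_j$. For sets $S_j\subset\mathbb C^{n_j}$ we write $S=\prod_jS_j$ and $S^j=\prod_{i\ne j}S_i$, and likewise for measures.

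A *fibre of direction $j$* is a set $\ell=\{a'\}\times D_j\times\{a''\}$ with $(a',a'')\in A^j$. We index these fibres by $A^j$, identify each with $D_j$, and write $M_\ell=M\cap\ell$. The *cross* $X$ is the union of all fibres. Distinct fibres meet only in $A$.

Let $h_{S,U}=\sup\{v\in PSH(U):v\le1,\ v|_S\le0\}$, and let $\omega_j$ be the decreasing limit of $h^*_{A_j\cap U,U}$ as $U\Subset D_j$ exhausts $D_j$. Then
$$\hat X=\Big\{z\in D:\sum_j\omega_j(z_j)<1\Big\}$$
is a pseudoconvex domain containing $X$. For relatively closed $M\subset X$, let $\mathcal O_s(X\setminus M)$ be the set of functions that are holomorphic on $\ell\setminus M$ for every fibre $\ell$. Let $X'$ be the union of the fibres for which $M_\ell$ is pluripolar.

### Previous results

Suppose that $M$ is relatively closed in a neighbourhood of $X$, and that $M_\ell$ is pluripolar for all fibres outside pluripolar sets $\Sigma_j\subset A^j$. Building on [CS, Ch], Jarnicki and Pflug [JP1] proved:

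> **(JP)** There is a relatively closed pluripolar set $\hat M\subset\hat X$ with $\hat M\cap X'\subset M$ such that every $f\in\mathcal O_s(X\setminus M)$ agrees on $X'\setminus M$ with a unique $\hat f\in\mathcal O(\hat X\setminus\hat M)$. The domain $\hat X\setminus\hat M$ is pseudoconvex, and every point of $\hat M$ is singular for some $\hat f$.

The strongest later versions known to me are the following.

- Jarnicki and Pflug [JP2, JP3] treat Riemann domains, generalized crosses, and sets $M$ that are closed only in $X$.
- Nguyên and Pflug [NP] treat two-fold crosses, including boundary crosses, in arbitrary complex manifolds, and maps into spaces with the Hartogs extension property.
- Zajęcka [Zaj] treats generalized $(N,k)$-crosses.

All of these require pluripolar fibres. They say nothing when the fibres of $M$ are discs, however small. In that situation new phenomena occur: $M$ may disconnect the fibres, and the continuation may branch, as $\sqrt{(z-r)/(z+r)}$ does across $\{z\in[-r,r]\}$.

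### New results

From now on the sets $A_j$ are Borel. A measure $\mu_j$ concentrated on $A_j$ is *admissible* if:

- **(i)** $\mu_j\le(dd^c\varphi_j)^{n_j}$ for some locally bounded $\varphi_j\in PSH(\mathbb C^{n_j})$;
- **(ii)** $h^*_{(A_j\setminus S)\cap U,U}=0$ on $A_j\cap U$ for every bounded open $U$ and every $\mu_j$-null set $S$.

Lebesgue measure is admissible when $A_j$ is open. Admissible measures always exist (Lemma 1), and we fix them.

For a Borel subset $S$ of a ball $\mathbb B\subset\mathbb C^k$, the Bedford–Taylor capacity is
$$\operatorname{Cap}(S)=\sup\Big\{\int_S(dd^cv)^k: v\in PSH(\mathbb B),\ -1\le v\le0\Big\}.$$
Given compact sets $L_j\subset D_j$, we take capacities relative to fixed balls $\mathbb B_j\supset L_j$ in $\mathbb C^{n_j}$ and $\mathbb B_0\Supset\prod\mathbb B_j$ in $\mathbb C^n$. The *mean fibre capacity* of a Borel set $S\subset X$ is the sum of upper integrals
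$$\|S\|=\sum_{j=1}^N\int^*_{A^j\cap L^j}\operatorname{Cap}(S_\ell\cap L_j)\,d\mu^j(\ell).$$

**Theorem A.** *Let $\Omega\Subset\hat X$ be open, and let the compact sets $L_j$ be large enough, depending on $\Omega$. There is a constant $C$ with the following property. For **every** relatively closed $M\subset X$ and every $\varepsilon>\|M\|$, there are a compact set $\hat M\subset\overline\Omega$ and a Borel set $E\subset X\cap\Omega$ such that:*

1. $\operatorname{Cap}(\hat M)+\|E\|\le C\varepsilon$;
2. *$M\cap\Omega\subset\hat M\cup E$, and for every $f\in\mathcal O_s(X\setminus M)$ there is $\hat f\in\mathcal O(\Omega\setminus\hat M)$ with $\hat f=f$ on $(X\cap\Omega)\setminus(\hat M\cup E)$.*

No bound or continuity is assumed for $f$. By (i), $\mu\le(dd^c\sum\varphi_j)^n$, so the measures $\mu_j$ and $\mu$ are bounded by multiples of the capacities. Thus conclusion 1 also gives $\mu(\hat M\cup E)\le C\varepsilon$, with a larger $C$.

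To my knowledge, Theorem A is new even when $X$ is a cross of two discs. Section 5 shows that the linear bound is optimal and that $E$ cannot be omitted. It also shows that $\|M\|$ can be arbitrarily small while the capacity of $M$ itself stays bounded below.

**Corollary B.** *Let $M\subset X$ be relatively closed. If $M_\ell$ is pluripolar for $\mu^j$-almost every fibre of each direction $j$, then (JP) holds.*

Pluripolar sets are $\mu^j$-null. So, for Borel $A_j$, the theorem of [JP1] is contained in the limit case $\|M\|=0$. We do not treat non-Borel sets $A_j$ or the other geometric settings listed above. The proofs use neither (JP) nor [CS, Ch].

### Method and credits

We choose a random grid of fibres and place $O(\varepsilon T^n)$ points on it, where $T$ is large. If a bounded holomorphic function $P$ vanishes at these points, then $Pf$ is exponentially close on the grid to a function $Q$ holomorphic on $\Omega$. The functional $f\mapsto Q(z)/P(z)$ is almost multiplicative. It therefore selects one sheet of the domain of existence over $z$.

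The link between rapid rational approximation and single-valuedness goes back to Gonchar [Go] and Sadullaev [Sa]. Doubly orthogonal systems entered the subject through [Zah, NZ]. Lemma 3 is inspired by Kolmogorov's problem on widths (see [BN]). Multipole Green functions are used to bound capacities in [CLP]. Our use of the Ohsawa–Takegoshi theorem is Demailly's approximation device. Almost multiplicative functionals are studied in [Jo].

## 2. Tools

We use the following known results.

**Cross theorem** [NZ, AZ]. Every $f\in\mathcal O_s(X)$ extends holomorphically to $\hat X$.

**Pluripotential theory** [BT, Kl, Le]. Capacity is outer regular on compact sets and vanishes exactly on pluripolar Borel sets. If $S_m\nearrow S$ in a bounded open set $U$, then $h^*_{S_m,U}\searrow h^*_{S,U}$.

For open $O\Subset\mathbb B\subset\mathbb C^k$, the function $u_O=h_{O,\mathbb B}-1$ is psh, equals $-1$ on $O$, and has Monge–Ampère mass $\operatorname{Cap}(O)$. For finite $Z\subset\mathbb B$, the Green function $v_Z\le0$ is psh, equals $\log|z-a|+O(1)$ near each $a\in Z$, and has mass $(2\pi)^k\#Z$. Both functions tend to $0$ at $\partial\mathbb B$, and the comparison principle gives
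$$\operatorname{Cap}\{v\le-t\}\le t^{-k}\int(dd^cv)^k\qquad(v=u_O\text{ or }v_Z).\tag{1}$$

**$L^2$ theorems** [Hö, OT]. On a bounded pseudoconvex domain, $\bar\partial$ is solvable with $L^2$ estimates. If $v\in PSH(\mathbb B)$ and $v(x)>-\infty$, there is $q\in\mathcal O(\mathbb B)$ with
$$q(x)=e^{v(x)},\qquad\int_{\mathbb B}|q|^2e^{-2v}\le C(\mathbb B).\tag{2}$$

**Vapnik–Chervonenkis inequality** [DGL, Theorem 12.5]. Suppose a countable class of Borel sets cuts out at most $J$ subsets from any $m$ points. Let $\nu$ be the empirical measure of $m$ independent points with law $\lambda$. Then $|\nu-\lambda|\le\eta$ on the whole class with probability at least $1-8Je^{-m\eta^2/32}$.

**Stein theory** [JP0, Hö]. The simultaneous Riemann domain of existence of a family of holomorphic functions is Stein. A Stein manifold embeds as a closed submanifold of some $\mathbb C^m$. Such a submanifold contains the polynomial hull of each of its compact subsets.

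We also use a simple gluing construction. Let $F\subset O$ be compact, let $U\subset\mathbb B$ be open, and let $W$ be a union of components of $U\setminus F$. Then
$$u_O^W:=u_O\ \text{on }W,\qquad u_O^W:=-1\ \text{on }U\setminus W\tag{3}$$
is psh on $U$, because it equals $-1$ near $U\cap\partial W$.

**Lemma 1.** *Every locally pluriregular Borel set $A\subset\mathbb C^k$ carries an admissible measure.*

*Proof.* Let $B=\{\rho<0\}$, $\rho=|z-z_0|^2-r^2$, be a ball with rational centre and radius. The increasing set function $S\mapsto\int_B(1-h^*_{S,B})\,dV$ is continuous along increasing sequences of sets and decreasing sequences of compact sets. Choquet's capacitability theorem gives increasing compact sets $K_i\subset A\cap B$ with $h^*_{K_i,B}\searrow h^*_{A\cap B,B}$.

For each of the countably many pairs $(K,B)$ so obtained, the measure $\lambda=(dd^ch^*_{K,B})^k$ is carried by $K$. Choose $c>0$ with $c\rho<-1$ on $K$. Put $\varphi=\max(h^*_{K,B}-1,c\rho)$ on $B$ and $\varphi=c\rho$ elsewhere. Then $\lambda\le(dd^c\varphi)^k$.

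Enumerate the pairs, and take $b_m>0$ decreasing rapidly. The measure $\mu=\sum b_m^k\lambda_m$ is at most $(dd^c\sum b_m\varphi_m)^k$, so it satisfies (i).

Suppose $v\le1$ is psh on a rational ball $B$ and $v\le0$ $\mu$-a.e. The domination principle gives $v\le h^*_{K_i,B}$ for all $i$, hence $v\le h^*_{A\cap B,B}$. This proves (ii) for rational balls. The general case follows by restriction to such balls. ∎

By (ii), an admissible measure charges every open set that meets $A_j$.

**Lemma 2.** *Let $U$ be a bounded domain and $K\subset U$ compact.*

*(a) Let $\lambda$ be a finite measure on $U$ vanishing on pluripolar sets, and let $\delta>0$. There is $\beta>0$ such that every psh $v\le0$ on $U$ with $\lambda\{v\le-1\}\ge\delta$ satisfies $v\le-\beta$ on $K$.*

*(b) Suppose $U\subset\mathbb C^{n_j}$ and $h^*_{A_j\cap U,U}<t$ on $K$. There is $\eta>0$ such that every psh $v\le1$ on $U$ with $\mu_j\{v>0\}\le\eta$ satisfies $v\le t$ on $K$.*

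*Proof.* (a) Otherwise there are such functions $v_i$ with $\sup_Kv_i\to0$. By compactness of psh functions and the maximum principle, $v_i\to0$ in $L^1_{loc}$. Along a subsequence, $\sum v_i\not\equiv-\infty$. But this sum is $-\infty$ on $\limsup_i\{v_i\le-1\}$, which has measure at least $\delta$.

(b) Otherwise take counterexamples $v_i$ for $\eta=2^{-i}$. By Borel–Cantelli, the sets $S_m=\{a\in A_j\cap U:v_i(a)\le0\text{ for all }i\ge m\}$ increase to a set of full measure in $U$. By (ii), $h^*_{S_m,U}\searrow h^*_{A_j\cap U,U}$. By upper semicontinuity and compactness, $v_m\le h^*_{S_m,U}<t$ on $K$ for large $m$, a contradiction. ∎

**Lemma 3.** *Let $V\Subset V^+\Subset\mathbb B\subset\mathbb C^k$ be open, with $\operatorname{Cap}(V^+)<\kappa$. For all large $T$ there is $Z\subset\mathbb B$ with $\#Z\le C_k\kappa T^k$ such that*
$$P\in\mathcal O(\mathbb B),\quad|P|\le1,\quad P|_Z=0\quad\Longrightarrow\quad|P|\le e^{-T}\text{ on }V.$$
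*The constant $C_k$ depends only on $k$.*

*Proof.* Let $u=u_{V^+}$. Choose balls $V^+\Subset\mathbb B'\Subset\mathbb B''\Subset\mathbb B$ with $u\ge-1/4$ outside $\mathbb B'$. Mollify $u$ and add a small multiple of $|z|^2$. By the Bedford–Taylor convergence theorem, we obtain a smooth strictly psh function $w\ge u$ near $\overline{\mathbb B''}$ with $w\le-3/4$ on $V$ and $\int_{\mathbb B''}(dd^cw)^k<\kappa$.

Put $t=2T$ and use the Riemannian metric $|\xi|_x^2=\sum w_{a\bar b}(x)\xi_a\bar\xi_b$. Its volume form is a dimensional multiple of $(dd^cw)^k$. Let $Z$ be a maximal $1/(8\sqrt t)$-separated subset of $\overline{\mathbb B'}$. Comparing volumes of small balls gives $\#Z\le C_k\kappa T^k$ for large $T$.

Let $P\not\equiv0$ be as in the statement, and let $x$ maximize $|P|e^{-tw}$ on $\overline{\mathbb B''}$. Suppose $x\in\overline{\mathbb B'}$. Write
$$w(x+\xi)=w(x)+\operatorname{Re}p(\xi)+|\xi|_x^2+O(|\xi|^3),$$
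where $p$ is a holomorphic polynomial with $p(0)=0$. The function $\phi(\xi)=P(x+\xi)e^{-tp(\xi)}/P(x)$ satisfies $\phi(0)=1$, and $|\phi|\le e^{1+o(1)}\le3$ for $|\xi|_x\le t^{-1/2}$. By the Schwarz lemma, $|\phi(\xi)-1|\le4\sqrt t\,|\xi|_x$. But maximality of $Z$ gives a zero of $\phi$ with $|\xi|_x\le(1+o(1))/(8\sqrt t)$. This is impossible for large $T$, uniformly in $P$ and $x$.

Hence $x\notin\overline{\mathbb B'}$. So $|P|e^{-tw}\le e^{t/4}$, and $|P|\le e^{-t/2}$ on $V$. ∎

**Lemma 4.** *Let $U\Subset U'\subset\mathbb C^k$ be open, let $\lambda$ be a probability measure on $U$, let $\mathcal B$ be a finite family of Borel subsets of $U$, and let $\eta,\Lambda>0$. There are integers $m(T)\le CT^k$ such that the empirical measure $\nu$ of $m(T)$ independent points with law $\lambda$ has the following property, with probability tending to $1$ as $T\to\infty$. For all $B\in\mathcal B$, $a>0$, and $\phi\in\mathcal O(U')$ with $|\phi|\le ae^{\Lambda T}$,*
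$$\nu(B)\ge\lambda(B)-\eta,\qquad\lambda(B\cap\{|\phi|\le4a\})\ge\nu(B\cap\{|\phi|\le a\})-\eta.\tag{4}$$

*Proof.* We may take $a=1$. Partition $U$ into finitely many Borel pieces, each inside a polydisc whose double lies in $U'$. By Cauchy's estimates, each $\phi$ is within $1$ on $U$ of a piecewise polynomial $p$ of degree $O(T)$ with rational coefficients. These $p$ are described by $d\asymp T^k$ real parameters. Put $S_p=\{|\operatorname{Re}p|\le2,\ |\operatorname{Im}p|\le2\}$. On $U$,
$$\{|\phi|\le1\}\subset S_p\subset\{|\phi|\le4\}.$$

The trace of $S_p$ on $m\ge d$ points is determined by $4m$ affine inequalities in $\mathbb R^d$. So there are at most $\sum_{i\le d}\binom{4m}{i}\le(4em/d)^d$ traces. Take $m=C_0d$. Then $|\nu-\lambda|\le\eta$ on all the sets $B\cap S_p$, except with probability at most
$$8\,\#\mathcal B\,(4eC_0)^d\,e^{-C_0d\eta^2/32}.$$
For a large fixed integer $C_0$ this tends to $0$. Both inequalities follow, the first from $p=0$. ∎

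**Lemma 5.** *Let $\iota:R'\hookrightarrow\mathbb C^m$ be a closed complex submanifold, and let $K\subset R'$ be compact and nonempty, with polynomial hull $\hat K$. Let $\tau_i$ be linear functionals on $\mathcal O(R')$, each bounded for the seminorm $\|g\|_K=\sup_K|g|$. Suppose $\tau_i(1)\to1$ and*
$$|\tau_i(gg')-\tau_i(g)\tau_i(g')|\le\xi_i\|g\|_K\|g'\|_K,\qquad\xi_i\to0.$$
*Then $\operatorname{dist}(\tau_i(\iota),\hat K)\to0$.*

*Proof.* Taking $g=g'$ gives $\|\tau_i\|^2\le\|\tau_i\|+\xi_i$, so $\|\tau_i\|\le1+\xi_i$. Thus $\tau_i(\iota)$ is bounded. If a subsequence tends to $y$, then along it $\tau_i(p\circ\iota)\to p(y)$ for every polynomial $p$. Hence $|p(y)|\le\|p\|_K$, and $y\in\hat K$. ∎

Now fix a relatively closed $M\subset X$. Let $R$ be the space of pairs $(z,(\phi_f))$, where $z\in\mathbb C^n$ and the $\phi_f$, indexed by $f\in\mathcal O_s(X\setminus M)$, are germs at $z$ holomorphic on a common ball. With the sheaf topology, the projection $\pi:R\to\mathbb C^n$ is locally biholomorphic. The formula $\tilde f(z,(\phi_{f'}))=\phi_f(z)$ defines $\tilde f\in\mathcal O(R)$. Each component of $R$ is a simultaneous domain of existence, hence Stein.

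The next lemma uses the local argument of [JP1].

**Lemma 6.** *There are a relatively open set $X_0\subset X\setminus M$ and a continuous map $s:X_0\to R$ with $\pi\circ s=\mathrm{id}$ and $\tilde f\circ s=f$ for all $f$. For every fibre $\ell$, the set $X_0$ contains every component of $\ell\setminus M$ that meets $A$.*

*Proof.* Let $X_0$ consist of the points $x\in X$ lying in a ball $W$, disjoint from $M$, such that every $f|_{X\cap W}$ extends holomorphically to $W$. The extensions are unique, because $X$ is non-pluripolar near each of its points. Their germs define a continuous map $s$.

Let $x$ lie in a component of $\ell\setminus M$ that meets $A$, where $\ell$ has direction $j$. Join $x_j$ to $A_j$ by a smooth embedded arc in $D_j\setminus M_\ell$. Such an arc has a connected pseudoconvex neighbourhood $U_j\Subset D_j\setminus M_\ell$. For small balls $U_i\ni x_i$, $i\ne j$, the product $U$ misses $M$. The cross theorem for $X\cap U$ shows that $x\in X_0$. ∎

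## 3. Proof of Theorem A

We construct $\hat M$ and $E$ satisfying conclusion 1, and a continuous section $\hat s:\Omega\setminus\hat M\to R$ of $\pi$, such that
$$(X\cap\Omega)\setminus(\hat M\cup E)\subset X_0,\qquad\hat s=s\text{ on this set}.\tag{5}$$
Then $\hat f=\tilde f\circ\hat s$ proves the theorem.

The letter $C$ denotes constants independent of $M$, $\varepsilon$ and the large parameter $T$. We write $a\lesssim b$ for $a\le C'T^{C'}b$. Here $C'$ may depend on $M$ and $\varepsilon$, but not on $T$ or on the fibres, points and functions involved. The parameter $T$ is chosen last.

### Step 1. Choices independent of $M$

Choose domains $G_j\Subset G_j'\Subset G_j''\Subset D_j$, with $G_j''$ pseudoconvex, such that
$$\overline\Omega\subset\Big\{z\in G:\sum_jh_j(z_j)<1\Big\},\qquad h_j=h^*_{A_j\cap G_j,G_j}.$$
"Large enough" in the theorem means $L_j\supset G_j''$. Only fibres meeting $G$ will matter. In this section we replace $\mu_j$ by its restriction to $G_j$, normalized to have mass $1$. This affects only constants.

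For $x\in\overline\Omega$ choose $t_j>h_j(x_j)$ with $\sum t_j<1$. The component of $\{h_j<t_j\}$ containing $x_j$ meets $A_j$. Otherwise, raising $h_j$ to $t_j$ on that component would give a larger competitor in the definition of $h_j$.

Hence $\overline\Omega$ is covered by finitely many *boxes* $B=\prod B_j$, each with domains $B_j\Subset B_j^+\Subset G_j$ and numbers $t_j$ such that
$$B_j\cap A_j\ne\emptyset,\qquad h_j<t_j\text{ on }\overline{B_j^+},\qquad\sum_jt_j<1.$$

Fix the following constants, valid for all boxes.

- Put $4\delta=\min_B\mu(B)>0$. In particular $\mu_j(B_j)\ge4\delta$.
- Choose $0<\beta<\min(1-t_j)$ such that Lemma 2(a) holds with this $\delta$ for $(B^+,\overline B,\mu)$ and for $(B_j^+,\overline{B_j},\mu_j)$.
- Choose $0<\eta\le\delta/N$ such that Lemma 2(b) holds for $(G_j,\overline{B_j^+},t_j)$.
- Put $c_p=\frac12(\beta/3)^p$ for $0\le p\le N$, and put $\theta=c_N/2$ and $\Lambda=2N+2$.

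Lemma 2(a), applied to a normalization of $\log|\Psi|$, gives the following for $c>0$:

**(TC)** If $\Psi\in\mathcal O(B^+)$, $|\Psi|\lesssim1$, and $|\Psi|\lesssim e^{-cT}$ on a set of $\mu$-measure at least $\delta$, then $|\Psi|\lesssim e^{-\beta cT}$ on $B$. The same holds for $B_j^+$, $B_j$ and $\mu_j$.

### Step 2. Reduction to finitely many types of fibres

We attach to each fibre $\ell$ of direction $j$ a number $\kappa_\ell$, open sets $V_\ell\Subset V_\ell^+\Subset\mathbb B_j$, and a function $\chi_\ell\in C_c^\infty(D_j,[0,1])$. These data will take finitely many values, depend on $\ell$ in a Borel way, and satisfy:

- **(a)** $\operatorname{Cap}(V_\ell^+)<\kappa_\ell$, and $\sum_j\int\kappa_\ell\,d\mu^j\le C\varepsilon$;
- **(b)** $d\chi_\ell=0$ on $L_j\setminus V_\ell$, and $\chi_\ell=1$ on $(A_j\cap L_j)\setminus V_\ell$;
- **(c)** the support of $\chi_\ell$, viewed in $\ell$, lies in $X_0$ and is mapped by $s$ into a compact set $K\subset R$ independent of $\ell$.

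The function $k(\ell)=\operatorname{Cap}(M_\ell\cap L_j)$ is upper semicontinuous, because $M$ is closed. Given $\ell_0$, put $\kappa=k(\ell_0)+\varepsilon$ and choose $M_{\ell_0}\cap L_j\subset V\Subset V^+\Subset\mathbb B_j$ with $\operatorname{Cap}(V^+)<\kappa$.

Let $Y$ be the union of the components of $D_j\setminus M_{\ell_0}$ that meet $A_j$. It is relatively closed in $D_j\setminus M_{\ell_0}$, so $(Y\cap L_j)\setminus V$ is compact. Choose $\chi\in C_c^\infty(Y,[0,1])$ equal to $1$ near this compact set. Then (b) holds. By Lemma 6, (c) holds with the same $\chi$ for all $\ell$ near $\ell_0$, with a compact set depending on $\ell_0$.

Cover each set $\{i\varepsilon\le k<(i+1)\varepsilon\}$ by countably many such neighbourhoods of its own points, and make the resulting pieces disjoint. This assigns countably many types, with $\kappa_\ell\le k(\ell)+2\varepsilon$. Keep finitely many pieces, of total measure at least $1-\varepsilon$. On the remaining fibres take $\chi_\ell=0$, fixed neighbourhoods $V_\ell\Subset V_\ell^+$ of $L_j$, and $\kappa_\ell=\operatorname{Cap}(V_\ell^+)+1$. Now (a)–(c) hold.

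We may assume $K\ne\emptyset$. Let $R'$ be the union of the finitely many components of $R$ that meet $K$. Below, $g$ and $g'$ denote functions in $\mathcal O(R')$. In estimates they are normalized by $\|g\|_K,\|g'\|_K\le1$.

Suppose $q\in\mathcal O(G_j'')$ satisfies $|q|\lesssim1$, and $|q|\lesssim e^{-T}$ on $V_\ell\cap G_j''$. By (b), $\bar\partial(\chi_\ell\,q\,(g\circ s))$ has size $\lesssim e^{-T}$ on $G_j''\subset\ell$. Hörmander's theorem and the interior estimate for $\bar\partial$ give $F\in\mathcal O(G_j'')$ with
$$\|F\|_{L^2(G_j'')}\lesssim1,\qquad|F-\chi_\ell\,q\,(g\circ s)|\lesssim e^{-T}\text{ on }G_j'.\tag{6}$$

Put $u_\ell=u_{V_\ell^+}$ and
$$\Theta=\{a\in A\cap G:u_\ell(a)\le-c_N\text{ for some fibre }\ell\ni a\}.$$
By (1), (i) and (a), $\mu(\Theta)\le C\varepsilon$.

### Step 3. The grid and the set $\hat M$

Apply Lemma 4 independently in each variable, to $G_j\Subset G_j'$ and $\mu_j$, with $\mathcal B$ consisting of $G_j$ and all the $B_j$. We obtain random sets $\Gamma_j\subset A_j\cap G_j$ of $m_j\le CT^{n_j}$ points, almost surely distinct, with empirical measures $\nu_j$.

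Let $\lambda$ range over the $2^N$ product measures whose $j$-th factor is $\mu_j$ or $\nu_j$. Each has expectation $\mu$. By Markov's inequality, with probability at least $1/2$,
$$\sum_j\int\kappa_\ell\,d\nu^j+\sum_\lambda\lambda(\Theta)\le C\varepsilon.\tag{7}$$
For each large $T$ we can therefore fix a grid $\Gamma=\prod\Gamma_j$ satisfying (4) and (7). The fibres indexed by the sets $\Gamma^j$ are the *grid fibres*.

For each grid fibre $\ell$, take the finite set that Lemma 3 gives for $(V_\ell,V_\ell^+,\kappa_\ell)$, and place it in the affine space containing $\ell$. There are only finitely many types, so one threshold for $T$ suffices. By (7), the union $Z$ of these sets satisfies
$$\#Z\le C\sum_j\#\Gamma^j\,T^{n_j}\int\kappa_\ell\,d\nu^j\le C\varepsilon T^n.$$

Let $\mathcal P$ be the set of all $P\in\mathcal O(\prod\mathbb B_j)$ with $|P|\le1$ and $P|_Z=0$. Then
$$|P|\le e^{-T}\text{ on }V_\ell\qquad(P\in\mathcal P,\ \ell\text{ a grid fibre}).\tag{8}$$
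Define the compact set
$$\hat M=\{z\in\overline\Omega:|P(z)|\le e^{-\theta T}\text{ for all }P\in\mathcal P\}.$$

For $z\in\overline\Omega\setminus Z$, apply (2) on $\mathbb B_0$ with $v=nv_Z$. The weight $e^{-2v}$ is not integrable at any point of $Z$, so $q|_Z=0$. Since $v\le0$, we also have $|q|\le C$ on $\prod\mathbb B_j$. Thus $q/C\in\mathcal P$, and $q(z)=e^{nv_Z(z)}$. For large $T$ it follows that $\hat M\subset\{nv_Z\le-\theta T/2\}$. By (1),
$$\operatorname{Cap}(\hat M)\le CT^{-n}\#Z\le C\varepsilon.$$

### Step 4. Approximate interpolation

Call $\gamma\in\Gamma$ *regular* if $\gamma\notin V_\ell$ for each of the $N$ fibres $\ell$ through it. Then $s(\gamma)\in K$ by (b) and (c). For $P\in\mathcal P$ define
$$\Phi_{P,g}(\gamma)=\begin{cases}P(\gamma)\,g(s(\gamma))&\text{if $\gamma$ is regular},\\0&\text{otherwise.}\end{cases}$$
At the other grid points, $|P|\le e^{-T}$ by (8). Apply (6) with $q=P|_\ell$. It shows that, on each grid fibre, $\Phi_{P,g}$ differs at the grid points by $\lesssim e^{-T}$ from a holomorphic function $F$ with $\|F\|_{L^2(G_j'')}\lesssim1$.

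**Claim 1.** *There are functions $Q_{P,g}\in\mathcal O(G'')$, linear in $g$, such that*
$$|Q_{P,g}-\Phi_{P,g}|\lesssim e^{-T}\text{ on }\Gamma,\quad|Q_{P,g}|\lesssim e^{NT}\text{ on }G',\quad|Q_{P,g}|\lesssim1\text{ on each }B^+.\tag{9}$$

*Proof.* Let $H_j$ be the Bergman space of $G_j''$, with its norm rescaled to dominate the supremum norm on $G_j'$. The restriction map $H_j\to L^2(\nu_j)$ is onto. Its singular value decomposition gives functions $e_{j,1},\dots,e_{j,m_j}\in H_j$ that form an orthonormal basis of $L^2(\nu_j)$. In $H_j$ they are orthogonal to each other and to the kernel of the restriction. With $\sigma_{j,i}=\|e_{j,i}\|_{H_j}\ge1$, we have
$$|\langle F,e_{j,i}\rangle_{\nu_j}|\le\|F\|_{H_j}/\sigma_{j,i}\qquad(F\in H_j).$$

For a multi-index $\alpha$ put
$$e_\alpha=\prod_je_{j,\alpha_j}(z_j),\qquad\sigma_\alpha=\max_j\sigma_{j,\alpha_j},\qquad b_\alpha=\langle\Phi_{P,g},e_\alpha\rangle_\nu.$$
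Integrate first in a variable where the maximum is attained, and use Cauchy–Schwarz in the others. This gives $|b_\alpha|\lesssim\sigma_\alpha^{-1}+e^{-T}$. Define
$$Q_{P,g}=\sum_{\sigma_\alpha\le e^T}b_\alpha e_\alpha.$$
There are $\#\Gamma\lesssim1$ indices in all. Moreover $|e_\alpha|\le(\#\Gamma)^{1/2}$ on $\Gamma$, and $|e_\alpha|\le\sigma_\alpha^N$ on $G'$. The first two estimates follow.

For the third, let $\sigma_\alpha\le e^T$, $\phi=e_{j,\alpha_j}$ and $a=\sqrt{m_j}$. Then $|\phi|\le a$ on $\Gamma_j$, so (4) gives $\mu_j\{|\phi|>4a\}\le\eta$. Lemma 2(b), applied to $\log(|\phi|/4a)/\log(2\sigma_\alpha)$, gives $|\phi|\lesssim\sigma_\alpha^{t_j}$ on $B_j^+$. Hence $|b_\alpha e_\alpha|\lesssim\sigma_\alpha^{\sum t_j-1}\le1$ on $B^+$. ∎

### Step 5. The section $\hat s$

Let $P,P'\in\mathcal P$, and let $\zeta$ be the constant $1$ or a coordinate function on $\mathbb C^n$. Let $\Psi$ be any of
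$$Q_{P,g}Q_{P,g'}-PQ_{P,gg'},\qquad P'Q_{P,g}-PQ_{P',g},\qquad Q_{P,\zeta\circ\pi}-P\zeta.$$
With $\Phi$ in place of $Q$, the first two expressions vanish on $\Gamma$ and the third is $\lesssim e^{-T}$ there. So (9) gives $|\Psi|\lesssim e^{-T}$ on $\Gamma$, $|\Psi|\lesssim e^{2NT}$ on $G'$, and $|\Psi|\lesssim1$ on each $B^+$.

Use (4) and Fubini's theorem to replace $\nu_j$ by $\mu_j$, one variable at a time. We find that $|\Psi|\lesssim e^{-T}$ outside a set of $\mu$-measure at most $N\eta\le\delta$. Since $\mu(B)\ge4\delta$, (TC) yields
$$|\Psi|\lesssim e^{-\beta T}\quad\text{on }\Omega.\tag{10}$$

Embed $R'$ as a closed submanifold $\iota:R'\hookrightarrow\mathbb C^m$ whose first $n$ coordinates are $\pi$. For $z\in\Omega\setminus\hat M$ there is $P\in\mathcal P$ with $|P(z)|>e^{-\theta T}$. For every such pair put
$$\tau_{P,z}(g)=Q_{P,g}(z)/P(z),\qquad y_P(z)=\tau_{P,z}(\iota).$$
The functional $\tau_{P,z}$ is linear. It is bounded for $\|\cdot\|_K$, since it involves only finitely many values of $g$ on $K$. Because $2\theta<\beta$, estimate (10) and Lemma 5 give, uniformly over all such pairs as $T\to\infty$:

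- $\operatorname{dist}(y_P(z),\hat K)=o(1)$;
- the first $n$ coordinates of $y_P(z)$ are $z+o(1)$;
- $y_P(z)-y_{P'}(z)=o(1)$ whenever both are defined.

The set $\hat K\subset R'$ is compact and $\pi$ is locally biholomorphic. So there is $\rho\in(0,1/2)$, independent of $T$, such that distinct points of $R'$ with the same projection are more than $2\rho$ apart if they lie within distance $1$ of $\hat K$. Also, the local inverses of $\pi$ through points of $\hat K$ exist on balls of a fixed radius and are equicontinuous.

For large $T$ there is therefore a point $\hat s(z)\in R'$ over $z$ with $|\hat s(z)-y_P(z)|<\rho$ for all such $P$. This inequality, for any one such $P$, determines $\hat s(z)$ uniquely. Since $y_P$ is continuous, $\hat s$ coincides near $z$ with a local inverse of $\pi$. Thus $\hat s$ is a continuous section over $\Omega\setminus\hat M$.

### Step 6. Agreement with the given functions

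Define the Borel set
$$E=\{x\in(X\cap\Omega)\setminus\hat M:\ x\notin X_0\text{ or }\hat s(x)\ne s(x)\}.$$
Then (5) holds. It remains to prove $\|E\|\le C\varepsilon$.

Call $x\in X_0\cap G$ *$c$-accurate* if $s(x)\in K$ and
$$|Q_{P,g}(x)-P(x)g(s(x))|\le e^{-cT}\qquad\text{for all }P\in\mathcal P\text{ and }\|g\|_K\le1.$$
If $x\in\Omega\setminus\hat M$ is $c_N$-accurate, then $y_P(x)=s(x)+o(1)$, because $\theta<c_N$. Hence $\hat s(x)=s(x)$. So, for large $T$, the set $E$ contains no $c_N$-accurate point. Points of $\Gamma\setminus\Theta$ are regular, and by (9) they are $c_0$-accurate.

**Claim 2.** *Let $T$ be large and $1\le p\le N$. Let $\ell$ be a fibre of direction $j$ meeting a box $B$. Suppose that at least half of the points of $\Gamma_j\cap B_j$, viewed in $\ell$, are $c_{p-1}$-accurate and lie outside $V_\ell$. Then every $x\in\ell\cap B$ with $u_\ell(x)>-c_p$ is $c_p$-accurate.*

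*Proof.* Let $W$ be the component of $G_j\setminus\overline{V_\ell}$ containing $x$. If $W$ missed $A_j$, then (3) would give $1+u_\ell^W\le h_j$. This would imply $u_\ell(x)<t_j-1<-c_p$, which is false. So $W$ meets $A_j$. By (b), $\chi_\ell=1$ on $W$, and by (c), $s(x)\in K$.

Apply (2) on $\mathbb B_j$ with $v=Tu_\ell$. We get $q$ with $|q(x)|\ge e^{-c_pT}$, with $|q|\lesssim1$ on $G_j''$, and with $|q|\lesssim e^{-T}$ on $V_\ell$. Take $F$ from (6), and consider $\Psi=PF-qQ_{P,g}$ on $G_j'\subset\ell$.

We have $|\Psi|\lesssim e^{NT}$ on $G_j'$ and $|\Psi|\lesssim1$ on $B_j^+$. At the points in the hypothesis, $\chi_\ell=1$, so $|\Psi|\lesssim e^{-c_{p-1}T}$ there. By (4), this last bound holds on a subset of $B_j$ of $\mu_j$-measure at least
$$\tfrac12\nu_j(B_j)-\eta\ge2\delta-\tfrac32\eta\ge\delta.$$
By (TC), $|\Psi(x)|\lesssim e^{-3c_pT}$. Use (6) at $x$ and divide by $q(x)$. We obtain $|Q_{P,g}(x)-P(x)g(s(x))|\lesssim e^{-2c_pT}$, which proves the claim for large $T$. ∎

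Fix a box $B$. For $0\le p\le N$ put
$$\Pi_p=\prod_{i\le p}A_i\times\prod_{i>p}\Gamma_i,\qquad\lambda_p=\bigotimes_{i\le p}\mu_i\otimes\bigotimes_{i>p}\nu_i.$$
Define Borel sets $\Theta_p$ recursively, starting from $\Theta_0=\Theta\cap B$. Call a fibre $\ell$ of direction $p$ *bad* if $\nu_p((\Theta_{p-1})_\ell)>\nu_p(B_p)/2$. Let $\Theta_p$ consist of $\Theta\cap B$ together with the points of $A\cap B$ on bad fibres of direction $p$.

We have $\nu_p(B_p)\ge2\delta$. Hence the bad fibres of direction $p$ have measure at most $\lambda_{p-1}(\Theta_{p-1})/\delta$ with respect to the product of the other $N-1$ factors of $\lambda_p$. By (7) and induction,
$$\lambda_p(\Theta_p)\le\lambda_p(\Theta)+\lambda_{p-1}(\Theta_{p-1})/\delta\le C\varepsilon.$$
In particular, the bad fibres of direction $N$ have $\mu^N$-measure at most $C\varepsilon$.

By Claim 2 and induction, every point of $(\Pi_p\cap B)\setminus\Theta_p$ is $c_p$-accurate. Indeed, such a point lies outside $\Theta$, and its fibre of direction $p$ is not bad. At least half of the points of $\Gamma_p\cap B_p$ on that fibre lie in $\Pi_{p-1}\setminus\Theta_{p-1}$. These points are $c_{p-1}$-accurate and lie outside $V_\ell$.

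The same argument shows that, on a fibre $\ell$ of direction $N$ that is not bad, every point of $\ell\cap B$ with $u_\ell>-c_N$ is $c_N$-accurate.

Now let $B$ run through the finitely many boxes. Outside a set of fibres of $\mu^N$-measure at most $C\varepsilon$, we have $E_\ell\subset\{u_\ell\le-c_N\}$, so $\operatorname{Cap}(E_\ell)\le C\kappa_\ell$ by (1). On the exceptional fibres, $\operatorname{Cap}(E_\ell)\le\operatorname{Cap}(L_N)$. By (a), direction $N$ contributes at most $C\varepsilon$ to $\|E\|$.

Condition (7) is symmetric in the variables, so the same bound holds in every direction. This proves Theorem A. ∎

## 4. Proof of Corollary B

Here $\|M\|=0$ for all choices of the $L_j$. Let $\Omega\Subset\hat X$ be a domain meeting $A$. Take $\hat M_i,E_i,\hat s_i$ from Section 3 with $\varepsilon=2^{-i}$.

Choose open sets $O_i\supset\hat M_i$ with $\operatorname{Cap}(O_i)\to0$, and put $u_i=u_{O_i}$. Volume is bounded by a multiple of capacity, so (1) gives $u_i\to0$ in $L^1$. After passing to a subsequence, $v=\sum u_i$ is psh and not identically $-\infty$. Call $z\in\Omega$ *generic* if $v(z)>-\infty$. At generic points, $u_i(z)\to0$.

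**Observation.** *Two generic points of a domain $U\subset\Omega$ lie in the same component of $U\setminus\hat M_i$ for all large $i$.*

Indeed, a generic point $z$ lies outside $O_i$ for large $i$. Let $W_i$ be its component in $U\setminus\hat M_i$. Lemma 2(a), applied to $u_i^{W_i}$ and Lebesgue measure, shows that the volume of $U\setminus W_i$ tends to $0$. Two disjoint components cannot both have this property.

We have $\sum_i\mu(\hat M_i\cup E_i)<\infty$. So $\mu$-almost every $a\in A\cap\Omega$ is generic and satisfies $\hat s_i(a)=s(a)$ for all large $i$. Fix one such $a$, and let $R_\Omega$ be the component of $\pi^{-1}(\Omega)$ containing $s(a)$.

By the Observation, for every generic $z$ we have $\hat s_i(z)\in R_\Omega$ for large $i$. Thus $\Omega\setminus\pi(R_\Omega)$ is pluripolar. Moreover $s(a')\in R_\Omega$ for almost every $a'\in A\cap\Omega$. By density and continuity, this holds for all $a'\in(A\cap\Omega)\setminus M$.

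Next, $\pi$ is injective on $R_\Omega$. Let $y\in R_\Omega$ lie over a generic point. Join $s(a)$ to $y$ by a finite chain of open subsets of $R_\Omega$, each mapped biholomorphically onto a ball. In consecutive overlaps choose points lying over generic points. The Observation and uniqueness of lifts, applied in each ball in turn, give $\hat s_i(\pi(y))=y$ for all large $i$. So a generic point has at most one preimage in $R_\Omega$. The set of points with two preimages is open and generic points are dense, so that set is empty.

Let $\Omega$ exhaust $\hat X$. The domains $R_\Omega$ increase to a component $R_\infty$ of $\pi^{-1}(\hat X)$. The map $\pi$ sends $R_\infty$ biholomorphically onto $\hat X\setminus\hat M$, where $\hat M$ is relatively closed and pluripolar. This domain is pseudoconvex, because $\hat X$ is pseudoconvex and the components of $R$ are Stein. Put $\hat f=\tilde f\circ(\pi|_{R_\infty})^{-1}$.

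Since $s(A\setminus M)\subset R_\infty$, the map $s$ sends every component of $\ell\setminus M$ that meets $A$ into $R_\infty$. If $M_\ell$ is pluripolar, then $\ell\setminus M$ is connected and meets $A$. Hence $\hat M\cap X'\subset M$, and $\hat f=f$ on $X'\setminus M$. This set has positive $\mu$-measure, so it is non-pluripolar and $\hat f$ is unique.

Finally, choose a function $g$ whose domain of existence is $\hat X\setminus\hat M$. Put $f=g$ on the components of the sets $\ell\setminus M$ that meet $A$, and $f=0$ on the other components. Then $f\in\mathcal O_s(X\setminus M)$ and $\hat f=g$. So every point of $\hat M$ is singular. ∎

## 5. Sharpness

Let $N=2$, let $D_1=D_2$ be the unit disc, and let $A_1=A_2$ be the disc of radius $1/2$ with Lebesgue measure. Fix a domain $\Omega$ with $A\Subset\Omega\Subset\hat X$, and put $\Delta=\{|z|,|w|\le1/4\}$.

Let $\hat M\subset\overline\Omega$ be compact, and let $W$ be a union of components of $\Omega\setminus\hat M$ with $\mu(A\setminus W)\ge\mu(A)/2$. For open $O\supset\hat M$, Lemma 2(a) applied to $u_O^W$ gives $u_O\le-\beta$ on $\Delta\cap(W\cup\hat M)$, with a fixed $\beta\in(0,1)$. By (1) and outer regularity,
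$$\operatorname{Cap}(\hat M)\ge\beta^2\operatorname{Cap}\big(\Delta\cap(W\cup\hat M)\big).\tag{11}$$

**The linear bound is optimal.** For small $r$ let $M=X\cap\{|z|\le r\}$. Then $\|M\|\le C/\log(1/r)$. Suppose $\hat M$ and $E$ satisfy conclusion 2 of Theorem A, with merely $\mu(E)\le\mu(A)/2$.

Let $W$ be the union of the components of $\Omega\setminus\hat M$ that meet $\{|z|\le r\}$. Suppose such a component contains $(\zeta,w)$ with $|\zeta|\le r$ and meets $A\setminus E$ in positive measure. For $f=1/(z-\zeta)$ we would have $(z-\zeta)\hat f\equiv1$ on it, which is impossible. So $\mu(A\setminus W)\ge\mu(A)/2$, and (11) gives
$$\operatorname{Cap}(\hat M)\ge\beta^2\operatorname{Cap}\{|z|\le r,\ |w|\le\tfrac14\}\ge\frac{c}{\log(1/r)}\ge c'\|M\|.$$
For the middle inequality, test the capacity with the average of the relative extremal functions of the two discs, taken in the factors of a bidisc containing $\mathbb B_0$. Thus $C\varepsilon$ cannot be replaced by $o(\varepsilon)$.

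**The set $E$ is necessary.** Let $M=X\cap\{|w-\bar z|=r\}$. Every fibre of $M$ lies in a circle of radius $r$, so $\|M\|\le C/\log(1/r)$. Let $f=1$ where $|w-\bar z|<r$, and $f=0$ where $|w-\bar z|>r$.

Suppose $\hat f\in\mathcal O(\Omega\setminus\hat M)$ agrees with $f$ on all of $(X\cap\Omega)\setminus(M\cup\hat M)$. For small $r$, apply (11) to the union $W$ of the components on which $\hat f\equiv1$. We get
$$\operatorname{Cap}(\hat M)\ge\beta^2\operatorname{Cap}(\Delta\cap\{w=\bar z\}).$$
The right side is positive, because a piece of a totally real plane is non-pluripolar, and it does not depend on $r$. So exact agreement is incompatible with a small $\hat M$. The same argument, with $A$ in place of $\Omega$ and $M\cap\overline A$ in place of $\hat M$, shows that the capacity of $M$ itself stays bounded below as $r\to0$.
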